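\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\LL}{\mathsf L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The maximum and the extremal process of the discrete log-correlated field on the Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
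We prove that the centered maximum of the discrete log-correlated Gaussian field on the Sierpinski gasket converges in law to a randomly shifted Gumbel variable, and that its extremal process converges to a decorated Cox process. The centering is not the Euclidean one. The variance of the field is a non-degenerate ergodic sum, and the speed of the maximum is given by a topological pressure.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be the Sierpinski gasket, $G_n$ its $n$-th approximating graph and $V_n$ the vertex set of $G_n$. Put $\theta=d_h/d_w=\ln 3/\ln 5$, where $d_h=\ln3/\ln2$ and $d_w=\ln5/\ln2$. Baudoin and Chen \cite{BC} introduced the discrete fractional Gaussian fields $(-\Delta_n)^{-s}W_n$ on $G_n$ and proved that they converge as random distributions. The critical parameter $s=\theta/2$ gives their \emph{discrete log-correlated field} $X_n$. In their normalization, $X_n$ is the centered Gaussian vector which vanishes on the boundary $V_0$ and satisfies
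\[
\E\big(X_n(x)X_n(y)\big)=\tfrac32\,\LL_n^{-\theta}(x,y),\qquad x,y\in V_n\setminus V_0,
\]
where $\LL_n=-5^{-n}\Delta_n$ is the combinatorial Dirichlet Laplacian of $G_n$. They left the maxima of $X_n$ and their scaling limits for future work. This paper solves that problem.

Our first goal is to find the right centering. If the variance were $\kappa n+O(1)$ away from the boundary, the Euclidean theory would suggest that the maximum grows like $n\sqrt{2\kappa\ln 3}$. There is no such $\kappa$.

\begin{thm}\label{thmA}
For $t\ge0$ the limit
\[
\cP(t)=\lim_{n\to\infty}\frac1n\ln\sum_{x\in V_n}e^{t\Var X_n(x)}
\]
exists, and $\cP$ is analytic and strictly convex. The function $t\mapsto\cP(t^2/2)/t$ has a unique minimizer $\gamma>0$. Denote its minimum by $v$. There are constants $0<\kappa_0<\kappa_1<v/\gamma<\kappa_2$ such that:
\begin{itemize}
\item $\frac1n\Var X_n(x)\to\kappa_0$ for every fixed $x\in\bigcup_mV_m\setminus V_0$;
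\item $\frac1n\Var X_n(x)\to\kappa_1$ in probability when $x$ is uniform on $V_n$;
\item $\frac1n\max_x\Var X_n(x)\to\kappa_2$.
\end{itemize}
Moreover $\sqrt{2\kappa_1\ln3}<v<\sqrt{2\kappa_2\ln 3}$.
\end{thm}

Our second and main goal is the limit theorem for the extremes. Set
\[
b_n=vn-\frac{3}{2\gamma}\ln n,\qquad \mathcal E_n=\sum_{x\in V_n}\delta_{(x,\,X_n(x)-b_n)} .
\]

\begin{thm}\label{thmB}
There exist a random finite measure $Z$ on $K$, which a.s.\ charges every non-empty open set, and a point process $\mathcal D$ on $(-\infty,0]$ with an atom at $0$, such that
\[
\mathcal E_n\longrightarrow\sum_j\sum_{s\in\mathcal D_j}\delta_{(x_j,\,t_j+s)}
\]
in law, for the vague topology on $K\times(-\infty,\infty]$. Here, given $Z$, the $(x_j,t_j)$ form a Poisson process with intensity $Z(dx)\otimes\gamma e^{-\gamma t}dt$, and the $\mathcal D_j$ are independent copies of $\mathcal D$. In particular, for every $t\in\mathbb R$,
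\[
\lim_{n\to\infty}\PP\Big(\max_{V_n}X_n\le b_n+t\Big)=\E\exp\big(-Z(K)e^{-\gamma t}\big).
\]
Finally, the function $x\mapsto\frac1n\Var X_n(x)$, evaluated at the maximizer of $X_n$, tends to $v/\gamma$ in probability.
\end{thm}

Thus the maximum is attained neither at a typical vertex nor at a vertex of nearly maximal variance. The measure $Z$ is obtained as a limit in law of the truncated derivative measures \eqref{Zdef}, which are built on a Gibbs measure instead of the Hausdorff measure. We do not express $Z$ as a function of the continuum field.

\medskip

On the gasket, the Neumann fields were constructed in \cite{BL}. Alonso Ruiz and Kopfer \cite{AK} recently built multiplicative chaos measures for the continuum log-correlated field, in a non-optimal range of parameters. The free field, $s=1/2$, behaves differently: its centered maximum is not tight \cite{KZ}. To our knowledge, even the first order of $\max X_n$ was unknown.

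In Euclidean space, the analogues of Theorem \ref{thmB} are due to Bramson, Ding and Zeitouni \cite{BDZ} and to Biskup and Louidor \cite{BiL} for the planar free field. Convergence of the maximum for other fields is proved in \cite{Mad,DRZ,SZ}. These results need the variance to be logarithmic with a fixed constant, up to a bounded error at most points, and Theorem \ref{thmA} rules this out. The closest analogue of our formula for $v$ is the speed of a multitype branching process \cite{Big,GMX,HRS}. That local spectral quantities on the gasket are irregular is known from Kajino's work on heat kernel oscillations \cite{Kaj}.

We use several ideas from these sources. The passage from a tail estimate to convergence in law follows \cite{Aid,BDZ}, and our decomposition around a point is modelled on the concentric decomposition of \cite{BiL}. Martingale methods for conditioned walks and conditioned ergodic sums were developed in \cite{DW,GQX}. We prove the ballot estimates that we need, since our walks have curved barriers and a Gaussian part driven by an ergodic sum.

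\medskip

In Section 2 we construct a Markov decomposition of $X_n$, write its variance as an ergodic sum, and prove Theorem \ref{thmA}. Section 3 contains the ballot estimates. In Section 4 we compute the right tail of $\mathcal E_n$ and deduce Theorem \ref{thmB}.

\section{The discrete log-correlated field and its variance}

\subsection{Resolvents on the gasket graphs}

Write $V_0=\{p_1,p_2,p_3\}$, $F_i(x)=(x+p_i)/2$ and $V_n^\circ=V_n\setminus V_0$. For a word $w$ on $\{1,2,3\}$, let $F_w=F_{w_1}\circ\dots\circ F_{w_{|w|}}$ and $K_w=F_w(K)$, and let $w|k$ be the prefix of length $k$. On $\Sigma=\{1,2,3\}^{\mathbb N}$ we have the shift $\sigma$, the cylinders $[w]$ and the coding map $\pi:\Sigma\to K$. A word is \emph{mixed} if its letters are not all equal. For $r\ge2$, let $A_r$ be the union of the cells $K_w$ with $w$ mixed of length $r$. This is $K$ with three corners removed.

We use the geodesic distance $d$. On $V_n$ it equals $2^{-n}$ times the graph distance, and it is comparable to the Euclidean distance. The effective resistance in $G_n$ satisfies (see \cite{Bar})
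\begin{equation}\label{res}
R_{\rm eff}(x,y)\le C\big(2^nd(x,y)\big)^{d_w-d_h}.
\end{equation}
Throughout, $c,C>0$ and $\rho\in(0,1)$ are constants which may change from line to line.

For $D\subset V_n^\circ$, let $\LL_D$ be the restriction of the matrix $\LL_n$ to $D$. Set $g^D_z=(z+\LL_D)^{-1}$, extended by zero outside $D$, and
\[
G^D=\tfrac32\LL_D^{-\theta}=c_\theta\int_0^\infty z^{-\theta}g_z^D\,dz,\qquad c_\theta=\frac{3\sin\pi\theta}{2\pi}.
\]
Let $R(z)=z(5+z)$ and $\fa(z)=(2+z)(5+z)/(6+z)$. The next lemma is the spectral decimation of \cite{FS}, written for resolvents.

\begin{lem}\label{decim}
Let $U\subset K\setminus V_0$ be open with $\partial U\subset V_n$. For $x,y\in V_n$ and $z\ge0$,
\[
g_z^{U\cap V_{n+1}}(x,y)=\fa(z)\,g_{R(z)}^{U\cap V_n}(x,y).
\]
Moreover $\det(z+\LL_{n+1})=\big((2+z)(5+z)^2\big)^{3^n}\fa(z)^{-\#V_n^\circ}\det(R(z)+\LL_n)$.
\end{lem}

\begin{proof}
The three new vertices in a cell of level $n$ carry a block of $z+\LL_{n+1}$ with eigenvalues $2+z,5+z,5+z$. Suppose that $(z+\LL_{n+1})f=0$ at these vertices and that $f$ has corner values $f_1,f_2,f_3$. The values of $f$ at the two new neighbors of the first corner then add up to
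\[
\frac{(8+2z)f_1+(6+z)(f_2+f_3)}{(2+z)(5+z)}.
\]
It follows that the Schur complement on $U\cap V_n$ is $\fa(z)^{-1}(R(z)+\LL_{U\cap V_n})$.
\end{proof}

We shall use the bounds
\begin{equation}\label{diag}
g_z^D(x,y)\le g_z^D(x,x)\le C\min\big(z^{\theta-1},(5/3)^{n-i}\big)\qquad\text{if }\operatorname{diam}D\le2^{1-i},\ 0\le i\le n.
\end{equation}
The bound $C(5/3)^{n-i}$ follows from \eqref{res}. Averaging over a cell of level $n-m$ which contains $x$ gives $f(x)^2\le C3^{-m}\|f\|^2+C(5/3)^m\langle f,\LL_nf\rangle$. Hence $g_z^D(x,x)\le C(3^{-m}/z+(5/3)^m)$. For $5^{-n}\le z\le1$ we take $5^m\asymp1/z$. For other $z$ we use $g^D_z\le\min(1/z,C(5/3)^n)$.

\subsection{A Markov decomposition}

Let $\mathcal H$ be the Hilbert space of families $(f_z)_{z>0}$ of functions on $V_n^\circ$, with squared norm $c_\theta\int z^{-\theta}\langle f_z,(z+\LL_n)f_z\rangle dz$. Let $W$ be an isonormal Gaussian process on $\mathcal H$, and define
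\[
X^D(x)=W\big((g_z^D(x,\cdot))_{z>0}\big).
\]
The field $X^D$ has covariance $G^D$, so we may take $X=X_n=X^{V_n^\circ}$. For $D'\subset D$, the function $g_z^{D'}(x,\cdot)$ is the orthogonal projection of $g_z^D(x,\cdot)$ on the functions supported in $D'$. This has two consequences:
\begin{itemize}
\item $X^D-X^{D'}$ has covariance $G^D-G^{D'}$, and is independent of the fields $X^{D''}$, $D''\subset D'$;
\item the fields attached to disjoint sets with no edge between them are independent.
\end{itemize}
Conditioning on $X^{D'}$ and using symmetry, we get for $A\subset D'\subset D$
\begin{equation}\label{sym}
\PP\big(\max_AX^{D'}\ge t\big)\le2\,\PP\big(\max_AX^{D}\ge t\big).
\end{equation}

We say that $x$ is \emph{$j$-deep} in $D'$ if $d(x,V_n\setminus D')\ge2^{-j}$. Put $\alpha=\theta(d_w-d_h)/2$.

\begin{lem}\label{bind}
Let $D'\subset D\subset V_n^\circ$ and $\eta=X^D-X^{D'}$. Let $x,x'$ be $j$-deep in $D'$, with $j\le n$, and let $y\in V_n$.
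\begin{enumerate}
\item[(a)] If $\operatorname{diam}D\le2^{1-i}$ with $0\le i\le j$, then $0\le\Cov(\eta(x),\eta(y))\le C(1+j-i)$.
\item[(b)] $\|\eta(x)-\eta(x')\|_2\le C(2^jd(x,x'))^\alpha$.
\item[(c)] Suppose that $D=U\cap V_n$ and $D'=U'\cap V_n$, with $U'\subset U$ as in Lemma \ref{decim}. Then $\Cov(\eta(x),\eta(y))$ changes by at most $C3^{-(n-j)/2}$ when $n$ is replaced by $n+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $m=n-j$. Start at $x$ the walk $Y$ which jumps at rate one along each edge, and let $\tau$ be its exit time from $D'$. If $m\ge2$, then before time $\tau$ the walk must hit $V_{j+2}$ and then cross a cell of level $j+2$. By the Schur complement formula, the Laplace transform of this crossing time is $4/(4+R^{\circ(m-2)}(z))$. If $m<2$, the walk must make at least one jump. In both cases $\E_xe^{-z\tau}\le C/(1+5^mz)$. With \eqref{diag}, this gives
\begin{equation}\label{key}
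0\le(g_z^D-g_z^{D'})(x,y)=\E_x\big[e^{-z\tau}g_z^D(Y_\tau,y)\big]\le C\,\frac{\min(z^{\theta-1},(5/3)^{n-i})}{1+5^mz}.
\end{equation}
Integration in $z$ proves (a).

For (b), put $\delta=(2^jd(x,x'))^{d_w-d_h}$. The quadratic form $g_z^D-g_z^{D'}$, evaluated at $\mathbf 1_x-\mathbf 1_{x'}$, is at most $R_{\rm eff}(x,x')\le C(5/3)^m\delta$. It is also bounded by \eqref{key}. With $z=5^{-m}s$ we obtain
\[
\|\eta(x)-\eta(x')\|_2^2\le C\int_0^\infty s^{-\theta}\min\Big(\delta,\frac{s^{\theta-1}}{1+s}\Big)ds\le C\delta^\theta.
\]

For (c), apply Lemma \ref{decim} and substitute $s=R(z)$. The covariance at level $n+1$ becomes
\[
c_\theta\int_0^\infty s^{-\theta}\,\frac{(5+z)^\theta\fa(z)}{5+2z}\,(g_s^D-g_s^{D'})(x,y)\,ds .
\]
The fraction equals $1$ at $s=0$, because $5^\theta=3$, and it is $1+O(s^{\theta/2})$ on $(0,\infty)$. By \eqref{key}, the change is at most $C\int s^{\theta/2-1}(1+5^ms)^{-1}ds=C3^{-m/2}$.
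\end{proof}

We will use the following consequence of Dudley's bound and the Borell--TIS inequality \cite{AT}, and refer to it as \emph{chaining}. Suppose that a centered Gaussian field satisfies the bound (b) on a subset of $K$ of diameter $O(2^{-j})$. Then for $\alpha'<\alpha$, its H\"older seminorm with respect to $(2^jd)^{\alpha'}$ has Gaussian tails, uniformly in $j$ and $n$.

\subsection{The variance as an ergodic sum}

Let $w$ be mixed. Attach to $K_w$ the three cells of level $|w|+1$ which touch it from outside, and remove their six outer corners. We call the resulting open set $U_w$ the \emph{star} of $w$, and we write $D_w=U_w\cap V_n$ for $|w|<n$.

We have $U_{wi}\subset U_w$. The points of $K_w$ are $(|w|+1)$-deep in $D_w$, and those of $D_{wi}$ are $(|w|+2)$-deep in $D_w$. The three attached cells are disjoint. Therefore the graph $D_w$, together with its subsets $D_{wu}$ and the parametrization $F_w$ of $K_w$, depends up to isomorphism only on $n-|w|$.

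For $m\ge2$ and $\omega\in\Sigma$ with $\pi(\omega)\in V_m$, we can thus define
\[
\phi^{(m)}(\omega)=(G^{D_w}-G^{D_{w\omega_1}})(x,x),\qquad x=F_w\pi(\omega),\quad n=|w|+m,
\]
independently of the mixed word $w$.

\begin{lem}\label{potential}
We have $c\le\phi^{(m)}\le C$. There is a H\"older function $\phi:\Sigma\to[c,C]$ such that $|\phi^{(m)}-\phi|\le C3^{-m/2}$ wherever $\phi^{(m)}$ is defined.
\end{lem}

\begin{proof}
Everything but the lower bound follows from Lemma \ref{bind}. Let $D=D_w$ and $D'=D_{w\omega_1}$, and let $p\in D\setminus D'$ be an outer corner of the smaller star. On $V_{|w|+2}$, Lemma \ref{decim} shows that $g_0^D$ is $(5/3)^{m-2}$ times the Green function of a fixed connected graph. The function $g_0^D(\cdot,p)$ is harmonic inside $K_{w\omega_1}$. Hence
\[
(g_0^D-g_0^{D'})(x,x)\ge g_0^D(x,p)^2/g_0^D(p,p)\ge c(5/3)^m .
\]
Also $(g_0^D-g_z^D)(x,x)\le z\,\tr(g_0^D)\,g_0^D(x,x)\le Cz5^m(5/3)^m$. So $(g_z^D-g_z^{D'})(x,x)\ge c(5/3)^m$ for $z\le c5^{-m}$, and we integrate over this range.
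\end{proof}

Fix $r\ge2$ and let $n>r+2$. From now on constants may depend on $r$. An \emph{address} is a pair $a=(w,\iota)$, where $|w|=n$, $w|r$ is mixed and $\iota\in\{1,2,3\}$. It determines the sequence $\omega=w\iota\iota\dots$ and the vertex $x=F_w(p_\iota)$. Apart from six exceptions, every vertex of $A_r$ has exactly two addresses. Given $a$, set
\[
D_j=V_n^\circ\quad(j\le r),\qquad D_j=D_{w|j}\quad(r<j<n),\qquad D_j=\emptyset\quad(j\ge n),
\]
\[
\eta_j=X^{D_j}-X^{D_{j+1}},\qquad h_j=X-X^{D_j}=\sum_{i<j}\eta_i,\qquad T_j=\Var h_j(x).
\]
The fields $\eta_j$ are independent, and $h_n=X$. For $r<j\le n-2$ we have $\Var\eta_j(x)=\phi^{(n-j)}(\sigma^j\omega)$. Write $S_j\phi=\sum_{i<j}\phi\circ\sigma^i$. Lemmas \ref{bind} and \ref{potential} give, for $r\le j<n$,
\begin{align}
&c\le\Var\eta_j(x)\le C,\qquad 0\le\Cov(\eta_j(x),\eta_j(x'))\le C\quad\text{for all }x',\label{S1}\\
&\|\eta_j(x')-\eta_j(x'')\|_2\le C(2^jd(x',x''))^\alpha\quad\text{for }x',x''\in D_{j+2}\cup(K_{w|j+1}\cap V_n).\label{S2}
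\end{align}
(For $j=n-1$ this is clear, since $D_{n-1}$ is a fixed graph with six vertices.) They also give
\begin{equation}\label{S3}
|T_j-S_j\phi(\omega')|\le C\qquad\text{for all }j\le n\text{ and }\omega'\in[w].
\end{equation}
In particular $\Var X_n(x)=S_n\phi(\omega)+O(1)$ on $A_r$. The map $F_{12}$ embeds $V_n^\circ$ in $D_{12}\subset V_{n+2}$. So the upper bound $\Var X_n(x)\le S_n\phi(\omega)+C$ holds for every $x=\pi(\omega)\in V_n$.

It follows that $\cP(t)$ exists and is the topological pressure of $t\phi$. We recall the facts that we need from \cite{Bow,PaP}. The function $\cP$ is analytic and convex. It is strictly convex unless $\phi$ has the same mean under all invariant measures. Its derivative is $\cP'(t)=\int\phi\,d\nu_t$, where $\nu_t$ is the invariant Gibbs measure of $t\phi$. There are a positive H\"older function $\mathsf h$ and a probability measure $\nu'$ such that, for $|w|=k$ and $\omega\in[w]$,
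\begin{equation}\label{gibbs}
\nu_t[w]=\int e^{tS_k\phi(w\omega')-k\cP(t)}\,\mathsf h(w\omega')\,\nu'(d\omega')\asymp e^{tS_k\phi(\omega)-k\cP(t)} .
\end{equation}
This quantity is $O(\rho^k)$. Finally, for $l\ge0$ and every Borel set $E$,
\begin{equation}\label{mix}
\big|\nu_t([w]\cap\sigma^{-k-l}E)-\nu_t[w]\,\nu_t(E)\big|\le C\rho^l\,\nu_t[w]\,\nu_t(E).
\end{equation}

\subsection{Inhomogeneity of the variance}

Let $\kappa_0=\phi(111\dots)$, which by symmetry is the value of $\phi$ at each constant sequence. Let $\kappa_1=\int\phi\,d\nu_0$, where $\nu_0$ is the uniform Bernoulli measure.

\begin{prop}\label{inhom}
We have $\kappa_0<\kappa_1$.
\end{prop}

\begin{proof}
Fix $p\in V_1\setminus V_0$ and put
\[
J_n(z)=(z+\LL_n)^{-1}(p,p),\qquad t_n(z)=\frac2{3^{n+1}}\tr(z+\LL_n)^{-1},\qquad E_n=t_n-J_n .
\]
By the variance estimates above,
\begin{equation}\label{En}
c_\theta\int_0^\infty z^{-\theta}E_n(z)\,dz\le(\kappa_1-\kappa_0)n+C.
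\end{equation}
Write $s=R(z)$ and let $n\ge3$. Take the logarithmic derivative of the determinant in Lemma \ref{decim}. Since $\fa'>0$ and $\#V_{n-1}^\circ\le3^n/2$, we get
\[
t_n(z)\ge\frac{5+2z}3\,t_{n-1}(s)+\frac{z^2+6z+4}{3(2+z)(5+z)(6+z)}.
\]
We also have $J_n(z)=\fa(z)J_{n-1}(s)$ and $sJ_{n-1}(s)\le s\,\fa(s)/R(s)=(2+s)/(6+s)$. Now
\[
\fa(z)-\frac{5+2z}3=\frac{z(4+z)}{3(6+z)},\qquad 6+s=(2+z)(3+z),
\]
and $(z^2+6z+4)(3+z)-(4+z)(2+s)=4$. Therefore
\begin{equation}\label{rec}
E_n(z)\ge\frac{5+2z}3\,E_{n-1}(R(z))+\frac4{3(2+z)(3+z)(5+z)(6+z)}.
\end{equation}

Let $5^{3-n}\le z\le1$ and $z_j=R^{\circ j}(z)$, and let $l\le n-3$ be the first index with $z_l\ge1$. Then $z_l\le6$, $\sum_{j<l}z_j\le C$ and $5^lz\asymp1$. Iterate \eqref{rec} down to $E_2(z_{n-2})\ge-1/z_{n-2}$, keeping only the positive term produced at step $l$. This gives
\[
E_n(z)\ge c\Big(\frac53\Big)^l-\frac1z\prod_{j<n-2}\frac{5+2z_j}{3(5+z_j)}\ge z^{\theta-1}\Big(c-C\Big(\frac23\Big)^{n-l}\Big).
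\]
So this range of $z$ contributes at least $cn-C$ to \eqref{En}. The other values of $z$ contribute at least $-C$, because $E_n\ge-J_n\ge-\min(1/z,C(5/3)^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{inhom}, $\cP$ is strictly convex. We have $\cP(0)=\ln3$ and $\cP'\ge c$. So $\cP(t^2/2)$ is strictly convex in $t$, and $\cP(t^2/2)/t$ tends to infinity at $0$ and at $\infty$. Hence $\gamma$ exists and is unique. With $\nu=\nu_{\gamma^2/2}$ and $\bar\phi=\int\phi\,d\nu$, the first order condition reads
\begin{equation}\label{crit}
\cP(\gamma^2/2)=\gamma v,\qquad v=\gamma\bar\phi .
\end{equation}
Let $\kappa_2=\lim\frac1n\max S_n\phi$. The three limits follow from \eqref{S3}, the upper bound after it, and the ergodic theorem. By strict convexity, $\kappa_1<\cP'(t)<\kappa_2$ for $t>0$. Hence $\kappa_1<\bar\phi<\kappa_2$ and $\ln3+\kappa_1t<\cP(t)<\ln3+\kappa_2t$, which gives the bounds on $v$.
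\end{proof}

\section{Ballot estimates}

Fix $\eps=1/10$ and a constant $C_0$. A \emph{clock} for a word $w$ of length $n$ is a sequence $0=T_0\le\dots\le T_n$ such that $|T_j-S_j\phi|\le C_0$ on $[w]$ for all $j$. A \emph{curve} is a sequence with $\chi_0=0$ and $|\chi_i-\chi_j|\le C_0|i-j|^\eps$. For $y\ge0$ and a standard Brownian motion $B$, set
\begin{equation}\label{walk}
\Gamma_j=y+\chi_j+B(T_j)-\gamma(T_j-j\bar\phi).
\end{equation}
We write $\{\Gamma\ge0\}$ for the event that $\Gamma_j\ge0$ for all $j\le n$. We denote by $q_w(y,y')$ the density of $\Gamma_n$ at $y'\ge0$ on this event.

The goal of this section is the following result. In it the curve is arbitrary, and \emph{an arbitrary clock may be chosen for each word}.

\begin{prop}\label{ballot}
There are $C,n_0$, depending only on $C_0$, and $c_0>0$, such that the following holds. All sums are over $|w|=n$.
\begin{enumerate}
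\item[(i)] For $n\ge n_0$, $\ \sum_w\nu[w]\,q_w(y,y')\le C(1+y)(1+y')n^{-3/2}$.
\item[(ii)] For all $n$, $\ \sum_w\nu[w]\,\E[1+\Gamma_n;\Gamma\ge0]\le C(1+y)$. For $n\ge n_0$,
\[
\sum_w\nu[w]\int_0^\infty(1+y)\,q_w(y,y')\,dy\le C(1+y').
\]
\item[(iii)] Let $\fg$ be a function of the first $i$ letters and $\fg'$ a function of the last $i$ letters, both bounded by $1$. Then
\begin{multline*}
\limsup_{n\to\infty}\Big|n^{3/2}\sum_w\nu[w]\,\fg(w)\fg'(w)\,q_w(y,y')-c_0\,yy'\,\nu(\fg)\nu(\fg')\Big|\\
\le C_i\big((1+y)^{1/5}(1+y')+(1+y)(1+y')^{1/5}\big).
\end{multline*}
\end{enumerate}
\end{prop}

Clocks and curves restrict to subwords, with a larger $C_0$. Also $\nu[w'w'']\le C\nu[w']\nu[w'']$ by \eqref{mix}. Since the clocks are arbitrary, we may cut a word into pieces and multiply the bounds (i) and (ii) for the pieces. We will do so without further comment.

\subsection{One-sided estimates}

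Let $\omega$ have law $\nu$ and be independent of $B$. Let $\mathcal F_k=\sigma(\omega_1,\dots,\omega_k)$ and
\[
M_k=\lim_{l\to\infty}\E[S_l\phi-l\bar\phi\mid\mathcal F_k].
\]
By \eqref{mix} and the H\"older continuity of $\phi$, this martingale is well defined and $|M_k-S_k\phi+k\bar\phi|\le C$. Put $\hat T_0=0$, and $\hat T_k=C_1+\max_{j\le k}(j\bar\phi+M_j)$ for $k\ge1$. If $C_1$ is large, every clock satisfies $\max(T_k,ck)\le\hat T_k\le T_k+C_2$.

The process
\[
\hat S_k=B(\hat T_k)-\gamma M_k
\]
is a martingale for the filtration $\mathcal G_k$ generated by $\mathcal F_k$ and $B(\cdot\wedge\hat T_k)$. Moreover $\hat S_k^2-\hat T_k$ is a submartingale. For every clock and curve,
\[
|\Gamma_k-y-\hat S_k|\le\Delta_k:=Ck^\eps+\max_{(\hat T_k-C_2)^+\le t\le\hat T_k}|B(t)-B(\hat T_k)|\qquad(k\ge1).
\]
So the stopping times $\tau^\pm=\inf\{k\ge1:y+\hat S_k<\mp\Delta_k\}$ satisfy
\begin{equation}\label{sandwich}
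\{\tau^->k\}\subset\{\Gamma_j\ge0\text{ for all }j\le k\}\subset\{\tau^+>k\}.
\end{equation}
Let $\tau$ be either of them. The variable $\Theta=2\sup_{k\ge1}k^{-\eps}(\Delta_k+|\hat S_k-\hat S_{k-1}|)$ has all moments, and
\begin{equation}\label{over}
y+\hat S_k\ge-\Theta k^\eps\quad\text{for }k\le\tau,\qquad|y+\hat S_\tau|\le\Theta\tau^\eps .
\end{equation}

By the invariance principle for H\"older observables \cite{DP}, the process $n^{-1/2}(S_{\lfloor tn\rfloor}\phi-tn\bar\phi)$ converges in law to a Brownian motion. Hence $n^{-1/2}\hat S_{\lfloor tn\rfloor}$ converges to a Brownian motion of variance $\varsigma^2\ge\bar\phi$. Let
\[
\varrho(ds)=\frac{2s}{\varsigma^3\sqrt{2\pi}}\,e^{-s^2/2\varsigma^2}\,\mathbf 1_{s>0}\,ds .
\]

\begin{lem}\label{onesided}
We have $\PP(\tau>n)\le C(1+y)n^{-1/2}$ and $\E[\Theta\tau^\eps]\le C(1+y)^{1/5}$. For $E\in\mathcal F_i$,
\[
\sqrt n\,\PP\big(E,\ \tau>n,\ \hat S_n/\sqrt n\in\cdot\,\big)\longrightarrow V(y,E)\,\varrho\quad\text{weakly},
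\]
where $|V(y,E)-y\,\nu(E)|\le C_i(1+y)^{1/5}$.
\end{lem}

\begin{proof}
Fix $n$, and put $A=\max_{k\le n}\sqrt k\,\PP(\tau>k)$ and $\Xi=\Theta(\tau\wedge n)^\eps$. Since $4\eps<1/2$, we have $\E(\tau\wedge n)^{4\eps}\le C(1+A)^{8\eps}$. Hence $\E\Xi^2\le C(1+A)^{2/5}$.

For $\Lambda\ge y$, let $\tau_\Lambda$ be the first time at which $y+\hat S_k>\Lambda$. Let $Y$ be the value of $y+\hat S$ at time $\tau\wedge\tau_\Lambda\wedge n$. By \eqref{over}, $-\Xi\le Y\le\Lambda+\Xi$. Optional stopping gives
\begin{equation}\label{stop}
\E Y^+\le y+\E\Xi,\qquad c\,\E(\tau\wedge\tau_\Lambda\wedge n)\le\E Y^2\le2\Lambda\,\E Y^++5\,\E\Xi^2 .
\end{equation}
For $y^2\le k\le n$ take $\Lambda=\sqrt k$. If $\tau>k$, then either $Y>\Lambda$ or $\tau\wedge\tau_\Lambda\wedge n\ge k$. Markov's inequality therefore yields $A\le C(1+y)+C(1+A)^{2/5}$, the range $k<y^2$ being trivial. So $A\le C(1+y)$ for all $n$, which proves the first two bounds.

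By \eqref{stop}, $\E(\tau\wedge\tau_\Lambda)\le C(1+y)\Lambda$ for $\Lambda\ge1+y$. Apply optional stopping between the times $\tau\wedge\tau_\Lambda\wedge i$ and $\tau\wedge\tau_\Lambda$. The overshoot above $\Lambda$ is at most $\Theta\tau^\eps$. So by dominated convergence, as $\Lambda\to\infty$,
\[
\Lambda\,\PP(E,\tau_\Lambda<\tau)\longrightarrow V(y,E):=\E[\hat S_{\tau\wedge i}-\hat S_\tau;E].
\]
The estimate on $V$ follows from \eqref{over}.

Now take $\Lambda=\delta\sqrt n$. The event $\tau\wedge\tau_\Lambda>\sqrt\delta\,n$ has probability at most $C(1+y)\sqrt{\delta/n}$. The event $\Theta n^\eps>n^{1/4}$ has probability $o(1/n)$. It remains to consider $\{\tau_\Lambda<\tau,\ \tau_\Lambda\le\sqrt\delta\,n\}$.

Condition on $\mathcal G_{\tau_\Lambda}$. By \eqref{mix}, the law of the letters which come more than $n^{1/4}$ steps later has density $1+o(1)$ with respect to $\nu$, uniformly. So the invariance principle holds for the continuation of the path, uniformly in the conditioning. The limit is a Brownian motion of variance $\varsigma^2$ started at $\delta$, killed at $0$, and run for a time in $[1-\sqrt\delta,1]$. By the reflection principle, the law of its endpoint divided by $\delta$ tends to $\varrho$ as $\delta\to0$. We conclude by letting $n\to\infty$ and then $\delta\to0$.
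\end{proof}

The same construction applies to the walk read backwards from time $n$. One uses the two-sided extension of $\nu$, reads the letters from right to left, and replaces $\gamma$ by $-\gamma$. Indeed we only used stationarity, \eqref{mix}, H\"older continuity and the invariance principle, and these are preserved by time reversal.

\subsection{Two-sided estimates}

\begin{proof}[Proof of Proposition \ref{ballot}]
By optional stopping and \eqref{over},
\[
\E[(y+\hat S_n)^+;\tau^+>n]\le y+2\,\E[\Theta(\tau^+)^\eps].
\]
With \eqref{sandwich} and Lemma \ref{onesided}, this gives the first bound in (ii). The second bound is the same statement for the backward walk $\Gamma'$ started at $y'$.

Let $k=\lfloor n/3\rfloor$. Given $w$, the increments are independent. Hence
\begin{equation}\label{three}
q_w(y,y')=\E\big[q^{\rm mid}(\Gamma_k,\Gamma'_k);\ \Gamma_j\ge0\text{ and }\Gamma'_j\ge0\text{ for all }j\le k\big].
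\end{equation}
Here $\Gamma$ and $\Gamma'$ are driven by independent Brownian motions, and $q^{\rm mid}$ is the killed density of the middle block. This block is Gaussian with variance at least $cn$, so $q^{\rm mid}\le Cn^{-1/2}$. The outer events in \eqref{sandwich} depend on $w$ only through its first $k$ letters for $\Gamma$, and its last $k$ letters for $\Gamma'$. So \eqref{mix} and Lemma \ref{onesided} prove (i).

For (iii), we may assume that $\fg$ and $\fg'$ are indicators of cylinders $E$ and $E'$. Put
\[
\xi_n(t)=n^{-1/2}\big(S_{k+\lfloor tn\rfloor}\phi-S_k\phi-tn\bar\phi\big),\qquad0\le t\le1/3 .
\]
Suppose that $\xi_n$ converges uniformly to a continuous function $\xi$, and that $(s_n,s_n')/\sqrt n\to(s,s')\in(0,\infty)^2$. We claim that
\[
\sqrt n\,q^{\rm mid}(s_n,s'_n)\to p_\xi(s,s')>0,
\]
where $p_\xi(s,\cdot)$ is the density at time $1/3$ of the process $s+B(\bar\phi t)-\gamma\xi(t)$ killed at $0$. Indeed, $q^{\rm mid}$ is a Gaussian density multiplied by the probability that a Gaussian bridge stays non-negative. The rescaled bridge converges in law for the uniform norm. The minimum of the limiting bridge has no atom at $0$, because $t\mapsto\PP(\min\ge t)$ is log-concave and is positive for $t<s\wedge s'$. This proves the claim.

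Now bound \eqref{three} from above and below by \eqref{sandwich}. Up to $o(1)$, the path $\xi_n$ is a function of the letters at distance at least $n^{1/4}$ from both outer blocks. By \eqref{mix}, the joint law of the three blocks of letters then factorizes up to a factor $1+o(1)$. Also $|\Gamma_k-\hat S_k|\le y+n^{1/4}$ outside an event of probability $o(1/n)$, and likewise for $\Gamma'$.

We apply Lemma \ref{onesided} at both ends, the invariance principle to $\xi_n$, and the continuous mapping theorem. The two bounds, summed against $n^{3/2}\nu[w]\fg\fg'$, converge to $c_0V^\pm(y,E)V'^\pm(y',E')$. Here $V'^\pm$ are the quantities of Lemma \ref{onesided} for the backward walk, and
\[
c_0=3\iint\E\,p_\xi(\sqrt{1/3}\,s,\sqrt{1/3}\,s')\,\varrho(ds)\varrho(ds')>0,
\]
with $\xi$ the Brownian limit of $\xi_n$. The estimate on $V$ completes the proof.
\end{proof}

\section{Convergence of the extremal process}

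\subsection{Preliminary lemmas}

We keep the notation attached to an address $a=(w,\iota)$ in Section 2.3. Put $d_j=j\wedge(n-j)$ and define
\[
\beta_j=vj+d_j^\eps-\frac3{2\gamma}\min\Big(1,\frac{2j}n\Big)\ln n,\qquad\Gamma_j=y+\beta_j-h_j(x).
\]
Then $\beta_n=b_n$, and $(\beta_j-vj)$ is a curve. Elementary computations give, for $0<j<n$ and $0<k\le n$,
\begin{equation}\label{beta}
\beta_j+b_{n-j}\le b_n+d_j^\eps+C,\qquad e^{\gamma(vk-\beta_k)}\le Ck^{3/2}e^{-\gamma d_k^\eps}.
\end{equation}

Let $\PP^a$ be the measure with density $e^{\gamma X(x)-\gamma^2T_n/2}$ with respect to $\PP$. By \eqref{S3} and \eqref{crit}, under $\PP^a$ the process $\Gamma$ has the law \eqref{walk}. For any non-negative variable $F$,
\begin{equation}\label{many}
\E F=n^{3/2}e^{-\gamma y}\,\mathsf w_a\,\E^a[e^{\gamma\Gamma_n}F],\qquad\mathsf w_a=e^{\gamma^2T_n/2-\gamma vn}\asymp\nu[w].
\end{equation}
We write $\Q[\,\cdot\,]=\sum_a\nu[w]\,\E^a[\,\cdot\,]$. For $r\le i<n$, let $N_i=\eta_i(x)/\|\eta_i(x)\|_2$.

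The first lemma separates the walk $\Gamma$ from the fluctuations of the field around it.

\begin{lem}\label{decouple}
Let $(Y_t)$ be a finite family of affine functions of $W$ such that
\[
\sum_i\max_t|\Cov(Y_t,N_i)|\le C_1 .
\]
There is $C$, depending only on $C_1$ and $r$, such that for every function $F\ge0$ of the path,
\[
\E^a\big[e^{\max_tY_t}F(\Gamma)\big]\le C\,\E\big[e^{\max_tY_t}\big]\;\E^a\Big[\sup_{\|\Gamma'-\Gamma\|_\infty\le C}F(\Gamma')\Big].
\]
\end{lem}

\begin{proof}
Write $Y_t=\tilde Y_t+\sum_i\Cov(Y_t,N_i)N_i$. The family $\tilde Y$ is independent of $(N_i)$ and has the same law under $\PP$ and $\PP^a$. By Jensen's inequality, $\E e^{\max\tilde Y}\le\E e^{\max Y}$.

Let $(p_i)$ be the probability vector proportional to $\max_t|\Cov(Y_t,N_i)|$. By convexity,
\[
e^{\max Y}\le e^{\max\tilde Y}\sum_ip_i\big(e^{C_1N_i}+e^{-C_1N_i}\big).
\]
Tilting $\PP^a$ by $e^{\pm C_1N_i}$ costs a bounded factor. By \eqref{S1}, it moves $\Gamma$ by a bounded amount.
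\end{proof}

Let $\mathcal B_y$ be the event that $\Gamma\ge0$ for every address.

\begin{lem}\label{barrier}
For $y\ge0$ we have $\PP(\mathcal B_y^c)\le C(1+y)e^{-\gamma y}$. Moreover, with an absolute constant $C$,
\begin{equation}\label{tail}
\PP\big(\max X_n\ge b_n+y\big)+\PP\big(\max X^{D_u}\ge b_{n-|u|}+y\big)\le C(1+y)e^{-\gamma y}
\end{equation}
for every mixed word $u$ with $|u|<n$.
\end{lem}

\begin{proof}
We may assume that $y$ is large, so that $\Gamma_j\ge0$ for $j\le r$. On $\mathcal B_y^c$, let $k>r$ be the first level at which some address has $\Gamma_k<0$, and let $u$ be its prefix of length $k$. For each $u$, fix in advance one address $a$ extending $u$. For this address,
\[
\Gamma_j\ge0\quad(j<k),\qquad\Gamma_k<O:=\max_{x'\in K_u\cap V_n}\big(h_k(x')-h_k(x)\big).
\]
This event depends only on the $\eta_i$ with $i<k$. Tilt by $e^{\gamma h_k(x)}$, and use \eqref{gibbs} and \eqref{beta}. The probability of the event is at most
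\[
C\nu[u]\,k^{3/2}e^{-\gamma d_k^\eps-\gamma y}\;\E^a\big[e^{\gamma\Gamma_k};\ \Gamma_k<O,\ \Gamma_j\ge0\ (j<k)\big].
\]
When $\Gamma_k<O$, we have $e^{\gamma\Gamma_k}\le Ce^{-\Gamma_{k-1}}e^{\eta_{k-1}(x)+(\gamma+1)O}$. Apply Lemma \ref{decouple} to
\[
Y_{x'}=\eta_{k-1}(x)+(\gamma+1)(h_k(x')-h_k(x)).
\]
By \eqref{S2}, the covariances with $N_i$ are $O(2^{-\alpha(k-i)})$ for $i<k$, and they vanish for $i\ge k$. By chaining, $\E e^{\max Y}\le C$. The expectation above is therefore at most $C\,\E^a[e^{-\Gamma_{k-1}};\Gamma_j\ge-C\ (j<k)]$.

By Proposition \ref{ballot}(i), the sum of this quantity against $\nu[u]$ is at most $C(1+y)k^{-3/2}$. For bounded $k$ this is trivial. Since $\sum_ke^{-\gamma d_k^\eps}\le C$, the first claim follows.

Taking $r=3$, we obtain the tail bound for $\max_{A_3}X_n$. The star $U_{12}$ is contained in $A_3$. The graph $V_n^\circ$ embeds in $D_{12}\subset V_{n+2}$, and $D_u$ is isomorphic to $D_{12}\subset V_{n-|u|+2}$. So \eqref{tail} follows from \eqref{sym}.
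\end{proof}

The next lemma says that a very high point has all its competitors at a bounded graph distance.

\begin{lem}\label{isol}
Let $L>0$, $y\ge0$, $\ell\ge\ell_0$ and $n\ge4\ell$, where $\ell_0$ depends only on $r$. Then
\[
n^{3/2}\,\Q\Big[\Gamma\ge0,\ \Gamma_n\le L,\ \max_{V_n^\circ\setminus D_{n-\ell}}X\ge b_n+y-L\Big]\le C_L\big((1+y)\ell^{-1/5}+\ell^2\big).
\]
\end{lem}

\begin{proof}
For $r\le j<n-\ell$, put
\[
\Xi_j=\Big(\max_{x'\in D_j\setminus D_{j+1}}X(x')-h_j(x)-b_{n-j}\Big)^+ .
\]
By \eqref{beta}, on the event considered there is such a $j$ with $\Gamma_j\le d_j^\eps+\Xi_j+C_L$.

For $j\ge r+2$ we write
\[
X(x')-h_j(x)=\big(h_{j-1}(x')-h_{j-1}(x)\big)-\eta_{j-1}(x)+X^{D_{j-1}}(x').
\]
Then \eqref{S2}, chaining and \eqref{tail} give $\E e^{\gamma\Xi_j/2}\le C$. For $j\le r+1$ the same bound follows directly from \eqref{tail}.

The covariance of $X(x')-h_j(x)$ with $N_i$ is $O(2^{-\alpha(j-i)})$ for $i\le j-2$, by \eqref{S2}. It is bounded for $i=j-1,j$, by \eqref{S1}. It vanishes for $i>j$, because $x'\notin D_{j+1}$. Lemma \ref{decouple} therefore bounds the contribution of $j$ by
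\[
C_L\,\Q\big[\min\big(1,e^{-\gamma(\Gamma_j-d_j^\eps)/2}\big);\ \Gamma\ge-C,\ \Gamma_n\le L+C\big].
\]
If $j\ge\ell$, apply Proposition \ref{ballot}(i) on $[0,j]$ and on $[j,n]$, and integrate over $\Gamma_j$. This gives $C_L(1+y)d_j^{3\eps-3/2}n^{-3/2}$. If $j<\ell$, apply it on $[j,n]$ only, which gives $C_L\ell^\eps n^{-3/2}$. It remains to sum over $j$.
\end{proof}

We now cut the field along $V_k$. For $|u|=k$, the fields $X^{F_u(V_{n-k}^\circ)}\circ F_u$ are independent copies of $X_{n-k}$. They are independent of the family
\[
f_u=\big(X-X^{F_u(V_{n-k}^\circ)}\big)\circ F_u ,
\]
which we restrict to $A_r\cap V_{n-k}$. Let $[f_u]$ be the H\"older seminorm of $f_u$ of exponent $\alpha/2$ on this set. For $k>r$, we call $u$ \emph{good} if $u|r$ is mixed and $[f_u]\le H$.

\begin{lem}\label{good}
For every $L>0$,
\[
\lim_{r\to\infty}\ \limsup_{H\to\infty}\ \sup_{k>r}\ \limsup_{n\to\infty}\ \PP\Big(X(x)\ge b_n-L\text{ for some }x\notin\bigcup_{u\text{ good}}F_u(A_r)\Big)=0 .
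\]
\end{lem}

\begin{proof}
We first show that vertices outside $\bigcup_{|u|=k}F_u(A_r)$ are negligible as $r\to\infty$, uniformly in $k\ge0$. The case $k=0$ takes care of the words $u$ for which $u|r$ is not mixed.

Such a vertex is coded by a sequence whose letters $k+1,\dots,k+r$ are equal. By \eqref{sym} and the embedding $F_{12}$, it is enough to treat vertices of $A_2$, with $k\ge2$. So we use the addresses with parameter $2$, and the constants do not depend on $r$. By \eqref{many}, the probability is at most
\[
\PP(\mathcal B_y^c)+C_Ln^{3/2}\,\Q[\Gamma\ge0,\ \Gamma_n\le y+L,\ w_{k+1}=\dots=w_{k+r}].
\]
Use Proposition \ref{ballot}(i) on $[k+r,n]$ and Proposition \ref{ballot}(ii) on $[0,k]$. In between, use $\E^a[\Gamma_{k+r}^+\mid\Gamma_k]\le\Gamma_k^++Cr$. For large $n$ the second term is at most $C_{y,L}\,r\rho^r$. Let $r\to\infty$ and then $y\to\infty$.

Next fix $r$. Consider an address with prefix $u$ of length $k$, whose next $r$ letters form a mixed word. Apply Lemma \ref{decouple} to the variables
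\[
\big(f_u(x')-f_u(x'')\big)/d(x',x'')^{\alpha/2}.
\]
By Lemma \ref{bind}(b) and chaining, $\E e^{[f_u]}\le C$. The covariances with $N_i$ are $O(2^{-\alpha(k-i)})$ for $i<k$, by \eqref{S2}. They are bounded for $k\le i<k+r$. They vanish for $i\ge k+r$, since then $D_i\subset F_u(V^\circ_{n-k})$.

By \eqref{many} and Proposition \ref{ballot}(i), the cells with $[f_u]>H$ thus contribute at most $\PP(\mathcal B_y^c)+C_{y,L}e^{-H}$. Let $H\to\infty$ and then $y\to\infty$.
\end{proof}

\subsection{The right tail of the extremal process}

A \emph{test function} on a compact set $A$ is a continuous function $\psi\ge0$ on $A\times(-\infty,\infty]$ with compact support. We write $\psi_0$ for test functions of the second variable alone. A \emph{compact family} is a set of test functions which is relatively compact for the uniform norm, and whose members all vanish for $s\le-L$, for a common $L$. Put
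\[
I_n(\psi,z)=\frac{e^{\gamma z}}z\,\E\Big[1-\exp\Big(-\sum_{x\in A_r\cap V_n}\psi\big(x,X(x)-b_n-z\big)\Big)\Big].
\]

\begin{prop}\label{right}
There exist a Radon measure $\fm$ on $K\setminus V_0$, equivalent to $\pi_*\nu$, and a point process $\mathcal D$ on $(-\infty,0]$ with an atom at $0$, with the following property. Set
\begin{equation}\label{Cdef}
\cC(\psi_0)=\int_{\mathbb R}\E\Big[1-e^{-\sum_{s\in\mathcal D}\psi_0(t+s)}\Big]\gamma e^{-\gamma t}dt .
\end{equation}
Then for every $r\ge2$ and every compact family on $A_r$,
\begin{equation}\label{rightlim}
\lim_{z\to\infty}\limsup_{n\to\infty}\ \sup_\psi\Big|I_n(\psi,z)-\int_{A_r}\cC(\psi(x,\cdot))\,\fm(dx)\Big|=0 .
\end{equation}
\end{prop}

\begin{proof}
We use three parameters: $\lambda\ge1$ and two integers $\ell<m$. We put $y=z+\lambda$, so that $X(x)-b_n-z=\lambda-\Gamma_n$. Limits are taken in the order $n,z,m,\ell,\lambda$, and all estimates are uniform over the family.

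\smallskip
\emph{Step 1: reduction to a first moment.}
Let $\Phi(t)=(1-e^{-t})/t$. This function is positive, decreasing, bounded and Lipschitz on $[0,\infty)$. Write $\psi_x=\psi(x,X(x)-b_n-z)$. Then
\[
1-e^{-\sum_x\psi_x}=\sum_x\psi_x\,\Phi\Big(\sum_{x'}\psi_{x'}\Big).
\]
We replace the outer sum by one half of the sum over addresses. There are $O(3^\ell)$ addresses for which $x$ has a single address or $D_{n-\ell}\not\subset A_r$. They are negligible here and below, since $\PP(X(x)\ge b_n-L)\le Ce^{-cn}$ for each $x$.

Insert in each term the indicator of $\{\Gamma\ge0\}$. The sum stays in $[0,1]$, and it is unchanged on $\mathcal B_y$. By Lemma \ref{barrier} and \eqref{many}, up to an error $Ce^{-\gamma\lambda}$ in the limit, $I_n(\psi,z)$ equals
\begin{equation}\label{first}
\frac{n^{3/2}e^{-\gamma\lambda}}{2z}\sum_a\mathsf w_a\,\E^a\Big[e^{\gamma\Gamma_n}\psi(x,\lambda-\Gamma_n)\,\Phi\Big(\sum_{x'}\psi_{x'}\Big);\ \Gamma\ge0\Big].
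\end{equation}
Only the event $\Gamma_n\le\lambda+L$ contributes.

\smallskip
\emph{Step 2: localization.}
By Lemma \ref{isol}, restricting $x'$ to $D_{n-\ell}$ changes \eqref{first} by at most $C_\lambda(\ell^{-1/5}+\ell^2/z)$. We then replace $\psi_{x'}$ by
\[
\psi\big(x,\ \lambda-\Gamma_n+X^{D_{n-m}}(x')-X^{D_{n-m}}(x)\big).
\]
This moves the first argument by $O(2^{\ell-n})$, and the second by at most
\[
O=\max_{x'\in D_{n-\ell}}|h_{n-m}(x')-h_{n-m}(x)|.
\]
By \eqref{S2} and chaining, Lemma \ref{decouple} applies to $2^{\alpha(m-\ell)}O$. With Proposition \ref{ballot}(i), it gives
\[
n^{3/2}\,\Q\big[\Gamma\ge0,\ \Gamma_n\le\lambda+L,\ O>2^{-\alpha(m-\ell)/2}\big]\le C_\lambda(1+y)\exp\big(-2^{\alpha(m-\ell)/2}\big).
\]
The sum over $x'$ has $O(3^\ell)$ terms and the family is equicontinuous. So the error tends to zero as $m\to\infty$.

\smallskip
\emph{Step 3: the weights.}
Write $w=w'u$ with $|u|=m$. By Lemma \ref{bind}, the variance $T_{r+1}$ converges as $n\to\infty$, uniformly, to a continuous function of $\omega$. We denote this function by $\vartheta(\omega)+S_{r+1}\phi(\omega)$. By the definition of $\phi$, the function $\vartheta$ does not depend on $r$. Moreover
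\[
T_{n-m}=\vartheta(\omega)+S_{n-m}\phi(\omega)+\sum_{j=m+1}^{n-r-1}(\phi^{(j)}-\phi)(\sigma^{n-j}\omega)+o(1).
\]
The $j$-th term of the sum is $O(\rho^j)$, and depends only on $\iota$ and the last $j$ letters of $w$.

In the formula \eqref{gibbs} for $\nu[w']$ we have $\mathsf h(w'\omega')=\mathsf h(\omega)+o(1)$. The difference $S_{n-m}\phi(w'\omega')-S_{n-m}\phi(\omega)$ is a sum whose $j$-th term from the end is $O(\rho^j)$, and depends on $w'$ only through its last $j$ letters. Finally, $e^{\gamma^2(T_n-T_{n-m})/2-\gamma vm}$ depends only on $(u,\iota)$ and is comparable to $\nu[u]$. Therefore
\begin{equation}\label{weights}
\mathsf w_a=(1+o(1))\,\nu[w']\,\nu[u]\,\fg(\omega)\,\fg_{u,\iota}(w'),\qquad\fg=e^{\gamma^2\vartheta/2}/\mathsf h .
\end{equation}
Here $\fg_{u,\iota}$ is a function of left-infinite sequences, evaluated at any extension of $w'$. It does not depend on $n$ or $r$. It is bounded, and within $C\rho^j$ of a function of the last $j$ letters, uniformly in $m,u,\iota$. We set $\fm=\pi_*(\fg\,\nu)$, up to a constant factor fixed in Step 6.

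\smallskip
\emph{Step 4: the main term.}
For a test function $\psi_0$, let $\Psi_{u,\iota}(\psi_0,s)$ be the conditional expectation under $\PP^a$, given $\Gamma_{n-m}=s$, of
\[
e^{\gamma\Gamma_n}\psi_0(\lambda-\Gamma_n)\,\Phi\Big(\sum_{x'\in D_{n-\ell}}\psi_0\big(\lambda-\Gamma_n+X^{D_{n-m}}(x')-X^{D_{n-m}}(x)\big)\Big)\prod_{j=n-m}^n\mathbf 1_{\Gamma_j\ge0}.
\]
The field $X^{D_{n-m}}$ is independent of the first $n-m$ steps, and all stars are isomorphic. Also $\beta_{n-j}=b_n-vj+j^\eps$ for $j\le n/2$. So $\Psi_{u,\iota}$ does not depend on $w'$, $n$, $z$ or $r$. After Step 2, the expression \eqref{first} has become
\[
\frac{n^{3/2}e^{-\gamma\lambda}}{2z}\sum_{u,\iota}\int_0^\infty\sum_{w'}\mathsf w_a\,q_{w'}(y,s)\,\Psi_{u,\iota}(\psi(x,\cdot),s)\,ds .
\]

Let $\bar\Psi_{u,\iota}(s)=\int_0^{\lambda+L}q_u(s,y')\,dy'$. The functions $x\mapsto\Psi_{u,\iota}(\psi(x,\cdot),s)/\bar\Psi_{u,\iota}(s)$ are bounded and equicontinuous, with bounds depending only on $\lambda$, $\ell$ and the family. Proposition \ref{ballot} gives
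\[
\sum_{u,\iota}\nu[u]\int_0^\infty(1+s)\bar\Psi_{u,\iota}(s)\,ds\le C_\lambda,\qquad\sum_{u,\iota}\nu[u]\,\bar\Psi_{u,\iota}(s)\le C_\lambda(1+s)m^{-3/2}.
\]
Together these imply
\begin{equation}\label{small}
\lim_{m\to\infty}\sum_{u,\iota}\nu[u]\int_0^\infty(1+s)^{1/5}\,\bar\Psi_{u,\iota}(s)\,ds=0 .
\end{equation}

Insert \eqref{weights}. Given $\delta>0$, we approximate $\fg\,\Psi_{u,\iota}/\bar\Psi_{u,\iota}$ within $\delta$ by a function of the first $i$ letters of $w'$. We approximate $\fg_{u,\iota}$ within $\delta$ by a function of the last $i$ letters. The integer $i$ does not depend on $m$. By Proposition \ref{ballot}(i), the resulting error is at most $C_\lambda\delta$.

Now apply Proposition \ref{ballot}(iii), using (i) for domination in $s$. Its first error term disappears as $z\to\infty$. Its second one disappears as $m\to\infty$, by \eqref{small}. Define
\[
\cC_{\lambda,\ell,m}(\psi_0)=\frac{c_0e^{-\gamma\lambda}}2\sum_{u,\iota}\nu[u]\,\nu(\fg_{u,\iota})\int_0^\infty s\,\Psi_{u,\iota}(\psi_0,s)\,ds .
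\]
We have proved that
\[
\limsup_{z\to\infty}\limsup_{n\to\infty}\ \sup_\psi\Big|I_n(\psi,z)-\int_{A_r}\cC_{\lambda,\ell,m}(\psi(x,\cdot))\,\fm(dx)\Big|
\]
tends to zero when $m$, $\ell$ and $\lambda$ successively tend to infinity.

The quantity $I_n$ does not involve these three parameters. Applying the last statement to functions independent of $x$, we see that $\cC_{\lambda,\ell,m}$ satisfies the Cauchy criterion in this iterated limit, uniformly on compact families. Denote its limit by $\cC$. Then \eqref{rightlim} holds. It remains to show that $\cC$ has the form \eqref{Cdef}.

\smallskip
\emph{Step 5: non-degeneracy.}
Take $r=2$ and $\psi_0\le1$ with $\psi_0=1$ on $[0,1]$. Fix $\lambda$ large. By Proposition \ref{ballot}(iii),
\[
n^{3/2}\,\Q[\Gamma\ge0,\ \lambda-1\le\Gamma_n\le\lambda]\ge cz
\]
for large $z$ and $n$. By Lemma \ref{isol}, if $\ell$ is fixed large enough, half of this mass comes from configurations with $\psi_{x'}=0$ for all $x'\notin D_{n-\ell}$. For these, the factor $\Phi$ in \eqref{first} is at least $\Phi(C3^\ell)$. Since \eqref{first} is a lower bound for $I_n$, we get $\cC(\psi_0)>0$.

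\smallskip
\emph{Step 6: the clusters.}
From the definition of $I_n$ we have $\cC(\psi_0(\cdot+t))=e^{\gamma t}\cC(\psi_0)$. Step 1 and Proposition \ref{ballot}(i) give $\cC(\delta\psi_0)\le Ce^{-\gamma\lambda}+C_\lambda\delta$. So $\cC(\delta\psi_0)\to0$ as $\delta\to0$.

Superpose $\lfloor e^{\gamma z}/(z\,\fm(A_2))\rfloor$ independent copies of $\sum_{x\in A_2\cap V_n}\delta_{X(x)-b_n-z}$. Along suitable sequences $z,n\to\infty$, the Laplace functionals converge to $e^{-\cC}$. Hence $e^{-\cC}$ is the Laplace functional of an infinitely divisible point process on $(-\infty,\infty]$. By \cite[Chapters 3 and 4]{Kal},
\[
\cC(\psi_0)=\int\big(1-e^{-\langle\xi,\psi_0\rangle}\big)\,\mathcal M(d\xi)
\]
for a unique measure $\mathcal M$ on non-zero point measures, and $\mathcal M(\max\xi\ge t)<\infty$ for all $t$.

We finish as in the description of exponentially stable processes \cite{Mai}. By uniqueness, translating $\xi$ by $t$ multiplies $\mathcal M$ by $e^{\gamma t}$. Hence $\max\xi<\infty$ almost everywhere. In the coordinates $(\max\xi,\ \xi\text{ seen from its maximum})$, the measure $\mathcal M$ is then the product of $c\,\gamma e^{-\gamma t}dt$ and a probability measure. We take the latter as the law of $\mathcal D$. By Step 5 we have $c>0$, and we absorb $c$ into $\fm$.
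\end{proof}

\subsection{Convergence in distribution}

\begin{proof}[Proof of Theorem \ref{thmB}]
For a test function $\psi$ on $K$, write $\mathcal L_n(\psi)=\E e^{-\langle\mathcal E_n,\psi\rangle}$ and $\cC\psi(x)=\cC(\psi(x,\cdot))$. By \eqref{Cdef}, the convergence of $\mathcal E_n$ amounts to
\begin{equation}\label{goal}
\mathcal L_n(\psi)\longrightarrow\E e^{-\langle Z,\cC\psi\rangle}.
\end{equation}

\emph{The approximating measures.}
Fix $r,H$ and $k>r$. Extend each $f_u$ to $A_r$ with the same seminorm and the same maximum. Put $z_u=vk-\max f_u$ and
\begin{equation}\label{Zdef}
Z^n_{r,H,k}=\sum_{u\text{ good}}z_u^+\,(F_u)_*\big(e^{\gamma(f_u-vk)}\,\fm|_{A_r}\big).
\end{equation}
Apply Lemma \ref{bind}(c) with $U=K\setminus V_0$ and $U'=K\setminus V_k$. It shows that the joint covariances of the $f_u$ converge as $n\to\infty$. By Lemma \ref{bind}(b) and chaining, the $f_u$ are tight in a H\"older norm of exponent larger than $\alpha/2$. So the pairs $(f_u,[f_u])$ converge jointly in law. For $H$ outside a countable set, $Z^n_{r,H,k}$ therefore converges in law to a random measure $Z_{r,H,k}$, for all $r$ and $k$.

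Fix a vertex $x_0\in A_r$. If $u|r$ is mixed, \eqref{S3} gives $\Var f_u(x_0)=S_k\phi+O(1)$ on $[u]$. A centered Gaussian variable of variance $T$ exceeds $t$ with probability at most $CT^{-1/2}e^{\gamma^2T/2-\gamma t}$. Using \eqref{gibbs} and \eqref{crit}, we obtain
\begin{equation}\label{gap}
\PP(z_u\le z_0\text{ for some good }u)\le Ce^{\gamma(z_0+H)}k^{-1/2}.
\end{equation}

\emph{The conditional Laplace functional.}
Let $\mathcal E_n'$ be the restriction of $\mathcal E_n$ to the disjoint sets $F_u(A_r)$ with $u$ good. By conditional independence,
\[
\E\big[e^{-\langle\mathcal E_n',\psi\rangle}\,\big|\,(f_u)\big]=\prod_{u\text{ good}}\big(1-z_ue^{-\gamma z_u}I_{n-k}(\psi_u,z_u)\big),
\]
where
\[
\psi_u(x,s)=\psi\big(F_ux,\ s+f_u(x)-\max f_u+vk+b_{n-k}-b_n\big).
\]
We have $vk+b_{n-k}-b_n\to0$ as $n\to\infty$. So for large $n$ the $\psi_u$ belong to a compact family which does not depend on $k$.

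The limit in Proposition \ref{right} is locally uniform in $z$, because bounded shifts preserve compact families. For fixed $k$, the $z_u$ are tight. Also $\sum_{u\text{ good}}z_u^+e^{-\gamma z_u}\le C_{r,H}Z^n_{r,H,k}(K)$. Combining these facts with \eqref{gap}, we obtain the following. For every $\delta>0$, if $k$ is large and then $n$ is large, then with probability at least $1-\delta$,
\[
\Big|\ln\E\big[e^{-\langle\mathcal E_n',\psi\rangle}\,\big|\,(f_u)\big]+\langle Z^n_{r,H,k},\cC\psi\rangle\Big|\le\delta\,Z^n_{r,H,k}(K).
\]
This is uniform for $\psi$ in a compact family.

Let $\mathcal K_j$ be the compact family of test functions which are bounded by $j$, $j$-Lipschitz, zero for $s\le-j$, and independent of $s$ for $s\ge j$. By Lemma \ref{good}, we can choose $r_j$, then $H_j$, then $k_j$, so that $Z_j=Z_{r_j,H_j,k_j}$ satisfies, for all $\psi\in\mathcal K_j$,
\begin{equation}\label{sand}
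\E e^{-\langle Z_j,\cC\psi+1/j\rangle}-\frac1j\le\liminf_n\mathcal L_n(\psi)\le\limsup_n\mathcal L_n(\psi)\le\E\big[1\wedge e^{-\langle Z_j,\cC\psi-1/j\rangle}\big]+\frac1j .
\end{equation}

\emph{Passage to the limit.}
Take $\psi(x,s)=\psi_0(s-t)$, where $\psi_0=\min(s^+,1)$. Then $\cC\psi=e^{-\gamma t}\cC(\psi_0)>0$, and \eqref{tail} gives $\mathcal L_n(\psi)\ge1-C(1+t)e^{-\gamma t}$. Since $t$ is arbitrarily large, the upper bound in \eqref{sand} shows that the masses $Z_j(K)$ are tight.

Let $Z$ be a subsequential limit in law of $Z_j$. Then \eqref{sand} gives \eqref{goal} for $\psi\in\bigcup_j\mathcal K_j$, and this class determines convergence in law. The choice $\psi(x,s)=\psi_0(s+f(x))$ gives $\cC\psi=\cC(\psi_0)e^{\gamma f}$. So the law of $Z$ is unique, and the whole sequence $Z_j$ converges. The formula for the maximum follows, because the limit process has no atom at height $t$.

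\emph{Positivity of $Z$.}
By Proposition \ref{right} at a fixed large $z$, there is $c>0$ such that $\PP(\max_{A_2}X_n\ge b_n)\ge c$ for large $n$. Fix a cell $K_{u_0}$ and $k>|u_0|$, and consider the $3^{k-|u_0|}$ independent copies of $X_{n-k}$ inside it. With probability at least $1-(1-c)^{3^{k-|u_0|}}$, one of them is at least $b_{n-k}$ at some point of $A_2$.

Select such a copy and such a point, using these copies only. The value of the corresponding $f_u$ at this point is conditionally a centered Gaussian variable. Its variance is at most $Ck$, by Lemma \ref{bind}(a). Letting $s\to\infty$ and then $k\to\infty$, we find
\[
\lim_{s\to\infty}\limsup_{n\to\infty}\PP\big(\max_{K_{u_0}}X_n<b_n-s\big)=0 .
\]
So the limit process a.s.\ has a point above $K_{u_0}$, that is, $Z(K_{u_0})>0$ a.s. Every non-empty open set contains a cell.

\emph{The variance at the maximizer.}
By tightness of the maximum and Lemma \ref{good}, the maximizer lies in $A_r$ and has height at least $b_n-L$, with probability close to one when $r$ and $L$ are large. By \eqref{many} and \eqref{S3}, the expected number of such vertices with $|T_n-n\bar\phi|>\delta n$ is at most
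\[
C_Ln^{3/2}\,\nu\big(|S_n\phi-n\bar\phi|>\delta n/2\big).
\]
This decays exponentially, by Chernoff's bound, \eqref{gibbs} and the differentiability of $\cP$. Since $\bar\phi=v/\gamma$, the proof is complete.
\end{proof}

\end{document}
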